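# Randomization beats 2 for the online traveling salesperson problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal deterministic competitive ratio for closed online TSP in general metric spaces is 2. We give a randomized algorithm whose ratio is at most 2 − 10⁻⁶⁰ in every such space, with no advance information about the requests. We also improve the best polynomial-time ratio from 2.65 to 5/2.

## 1. Introduction

A server starts at the origin o of a metric space (M,d) and moves at speed at most 1. As usual, any two points x, y are joined by a path of length d(x,y), and the server may change course at any time. An instance is a finite set of requests q = (x_q, t_q). A request becomes known at its release time t_q. It is served by visiting x_q at or after t_q.

The cost is the first time at which every request has been served and the server is at o. A randomized algorithm is C-competitive if E[ALG] ≤ C·OPT on every fixed instance.

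**Previous results.** Ausiello, Feuerstein, Leonardi, Stougie and Talamo [2] proved that the optimal deterministic ratio is 2. See [4] for a recent overview. Smaller ratios are known in special spaces such as the line, both deterministically [7] and with randomization [8]. They are also known when the request locations are given [5] or accurately predicted [6].

To my knowledge, no randomized algorithm with ratio below 2 was known for general spaces. A randomized lower bound of 3/2 is folklore: on the line, release one request at time 1 at a uniformly random point of {−1, 1}.

The best polynomial-time ratio was (7+√13)/4 ≈ 2.65, due to Ascheuer, Krumke and Rambau [1]. The ratio 5/2 was known when the number of requests [5] or the last release time [10] is given in advance.

**New results.**

**Theorem 1.** There is a randomized (2 − 10⁻⁶⁰)-competitive algorithm for closed online TSP in general metric spaces.

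**Theorem 2.** Every α-approximation algorithm for metric TSP yields a polynomial-time (1+α)-competitive algorithm for closed online TSP. In particular, Christofides' algorithm [9] gives a deterministic ratio of 5/2.

Theorem 1 settles whether randomization helps for this problem. It does not determine the optimal randomized ratio, and its constant is not optimized. Like the 2-competitive algorithms of [1,2], its algorithm solves offline problems exactly.

**The idea.** Part of our approach parallels an idea of Bampis, Escoffier, Hahn and Xefteris [5] for known locations. They wait for a calibrated fraction of a tour length, until a prefix of a tour is fully released. The online server then exceeds OPT only by the length of a suffix.

This has an analogue with unknown locations. At time b, every request that the eventual optimum serves during [0,b] has been released. We cannot tell which requests these are, but we can try to serve them all in the time that a 2-competitive algorithm would spend waiting. There are two obstacles.

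1. There may be too many candidates. We then omit a random group of them. A spanning-tree inequality shows that repairing the omission costs less than the prefix saved (Section 3).
2. Clearing the prefix saves nothing if the optimum begins by moving straight away from o. We then bet on its direction, and accept bets so selectively that the expected loss is much smaller than the expected gain (Sections 4 and 5).

We also use waiting rules in the style of Smartstart [1], returns to the origin in the style of Plan-at-Home [2] and Lazy [3], and the standard device of a randomly shifted geometric sequence.

## 2. Framework

Write |x| = d(o,x) and |q| = |x_q|. For a set Y of points or requests, let T(Y) be the length of a shortest tour from o through Y, ignoring release times.

Let V(t) be the offline optimum for the requests released by time t. This value is known online. The function V is a nondecreasing, right-continuous step function, and t_q + |q| ≤ V(t_q) for every request q.

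The case OPT = 0 is trivial. **In all analyses we choose the unit of length so that OPT = 1.** The algorithms do not know this unit. All requests are then released by time 1.

For 0 ≤ c ≤ 1, let R(c) be the value of T on the requests released after time c, and put

$$\Phi(c)=\inf_{c\le t\le 1}\bigl(1-V(t)+2(t-c)\bigr)\ \ge 0 .$$

**Lemma 3.** R(c) ≤ 2 − 2c − Φ(c).

*Proof.* Taking t = 1 shows that the right side is nonnegative. If some request is released after c, let q be the first such request served by an optimal schedule. Going to q and then following that schedule gives

$$R(c)\le |q|+1-t_q\le 1+V(t_q)-2t_q\le 2-2c-\Phi(c).\qquad\square\tag{1}$$

Our algorithms perform activities that begin and end at o. Between activities, including the instant at which one ends, the server is *idle*. In hindsight, every activity is of one of two kinds.

- An **errand** ends at a time h ≤ V(h). In particular, it ends by time 1.
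- A **round** has a *cutoff* c and an end time e. By time e, all requests released by time c have been served. Every round that begins by time 1 will have c ≤ 1.

All algorithms used for Theorem 1 share the following rule.

> **Standard round.** If the server is idle at a time c ≥ V(c) and some released request is unserved, it starts a shortest tour of the released unserved requests.

This round has cutoff c and ends at a time e ≤ c + V(c) ≤ 2c. The only other rounds will be the *accepted bets* of Section 4.

Call a round *critical* if it begins by time 1 and ends after time 1.

**Lemma 4.**

(a) If there is no critical round, then ALG ≤ 1. If the critical round has cutoff c and end time e, then

$$\mathrm{ALG}\le e+R(c)\le 2+(e-2c)-\Phi(c).$$

(b) Suppose the server is idle at a time a ≤ 1 and accepts no bet from then on. Let W be the value of T on all requests not served by time a, including future ones. Then ALG ≤ 2 − a + W.

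*Proof.* (a) No errand extends past time 1. At any time t ≥ 1, an idle server with unserved requests starts a standard round at once. So if there is no critical round, the server has finished by time 1. Otherwise it needs at most one more round after time e, of length at most R(c). Apply Lemma 3.

(b) A critical round, if there is one, is standard and has c ≥ a and e ≤ c + W. Hence ALG ≤ c + W + 2 − 2c ≤ 2 − a + W. ∎

Fix the constants

$$\beta=0.049,\quad \kappa=10^{-4},\quad \rho=10^{-7},\quad \delta=\rho/5,\quad \varepsilon=10^{-23},\quad n=10^{27},\quad \gamma=10/\rho,\quad \Lambda=\ln\gamma<19 .$$

Let K(r) = {q : t_q ≤ r and |q| ≤ r}. This set contains every request that any schedule can serve by time r.

Assign each instance to the first of the following classes whose condition it satisfies.

- **Class H:** T(K(ρ)) > 1 − κ.
- **Class 0:** V(t) ≤ t + 8ρ for all t ∈ [1−κ, 1−κ/4].
- **Class 1:** V(1−δ) < 1 − ε.
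- **Class 2:** V(1−δ) ≥ 1 − ε.

**Proposition 5.** There is an algorithm A_H with ALG ≤ 2 on every instance and E[ALG] ≤ 1.998 on class H.

**Proposition 6.** Let g₀ = 10⁻⁹, g₁ = 10⁻⁵⁸ and g₂ = 10⁻⁴⁴. For j = 0, 1, 2 there is an algorithm A_j such that

- E(ALG − 2)⁺ ≤ g_j/(10Λ) on every instance, and
- E(2 − ALG)⁺ ≥ g_j/Λ on class j.

*Proof of Theorem 1.* Run A_j with probability 10⁻⁵⁸/(2g_j) for j = 0, 1, 2. With the remaining probability, which exceeds 0.49, run A_H.

Put μ = 10⁻⁵⁸/(2Λ). On every instance, the mixture satisfies E(ALG − 2)⁺ ≤ 0.3μ. The algorithm for the instance's class contributes at least μ to E(2 − ALG)⁺. Thus E[ALG] ≤ 2 − 0.7μ < 2 − 10⁻⁶⁰. ∎

## 3. Omitting a random group: proof of Proposition 5

For finite point sets Y and B containing o, let mst(Y|B) be the minimum weight of a forest on Y in which every component meets B. Write mst(Y) = mst(Y|{o}) for the minimum spanning tree weight.

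**Lemma 7.** Suppose X = X₁ ∪ … ∪ X_m, and o belongs to B and to every X_i. Then

$$\sum_i \mathrm{mst}(X_i|B)\le \mathrm{mst}(X|B)+\sum_i\mathrm{mst}(X_i)-\mathrm{mst}(X).$$

*Proof.* Let G_θ(Y) be the graph on Y that joins points at distance at most θ. Apply Kruskal's algorithm with B ∩ Y contracted. It shows that mst(Y|B) is the integral over θ ≥ 0 of the number of components of G_θ(Y) that miss B. Therefore

$$\mathrm{mst}(Y)-\mathrm{mst}(Y|B)=\int_0^\infty N_Y(\theta)\,d\theta,$$

where N_Y(θ) counts the components that meet B but do not contain o.

A component counted by N_X(θ) contains a point of B, which lies in some X_i. It therefore contains a component counted by N_{X_i}(θ). Hence N_X ≤ Σ_i N_{X_i}. Integrate and rearrange. ∎

**Lemma 8.** Let v > 0, and let X ∋ o be a finite set with T(X) ≤ v and |x| ≤ κv for all x ∈ X. There is a cover X = X₁ ∪ … ∪ X_m, with o in every X_i, such that

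1. T(⋃_{j≠i} X_j) ≤ (1−β)v for every i, and
2. (2/m)·(βv + Σ_i mst(X_i) − mst(X)) ≤ 0.046v.

*Proof.* Scale so that v = 1.

*Case mst(X) ≥ 0.6.* Cut a shortest tour into m = 20 arcs of equal length. Let X_i consist of o and the points of X on arc i.

Omitting one arc and reconnecting through o gives a tour of length at most 0.95 + 2κ ≤ 1 − β. Also mst(X_i) ≤ 0.05 + κ. So the expression in (2) is at most 0.1·(0.049 + 1.002 − 0.6) < 0.046.

*Case mst(X) < 0.6.* Root a minimum spanning tree at o. Its edges have length at most κ, since a longer edge could be replaced by an edge to o.

Split the tree into edge-disjoint subtrees by the following standard procedure. Take a deepest vertex whose subtree has weight at least 0.02. Detach branches at this vertex until their total weight first reaches 0.02. These branches, with a copy of the vertex, form a piece. Repeat, and let the final remainder be the last piece. This gives at most 30 pieces, each of weight at most 0.05.

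Distribute the pieces greedily among m = 3 bins, so that the bin weights differ by at most 0.05. Any two bins then have total weight at most (2·0.6 + 0.1)/3 < 0.44. Let X_i consist of o and the vertices of the pieces in bin i.

Each piece can be joined to o at cost at most κ. Doubling edges bounds the tour in (1) by 2(0.44 + 30κ) < 1 − β. Moreover, Σ_i mst(X_i) ≤ mst(X) + 30κ. So the expression in (2) is at most (2/3)·0.052 < 0.046. ∎

**Algorithm A_H** performs standard rounds and the following errand.

> **Sweep.** Suppose the server is idle at a time b > 0 with b = βV(b). Put v = V(b), and let X consist of o and all locations released so far. If all these points lie within κv of o, take a cover from Lemma 8 and choose i uniformly at random. Follow a shortest tour of ⋃_{j≠i} X_j, then wait at o until time v.

By Lemma 8(1), the sweep ends at time v, so it is an errand. All rounds are standard, so Lemma 4(a) gives ALG ≤ 2.

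Now take an instance of class H, and fix an optimal trajectory P : [0,1] → M.

*P stays near o.* Suppose P reaches distance D > ρ from o. The corresponding excursion outside the closed ball of radius ρ takes time at least 2(D−ρ). It can be replaced by a path of length at most 2ρ without missing any location of K(ρ). Thus 1 − κ < 1 − 2D + 4ρ. Consequently, P stays within distance κ/2 + 2ρ ≤ κ(1−κ) of o.

*A sweep takes place.* We have V(ρ) ≥ T(K(ρ)) > 1 − κ. Let b be the first time at or after ρ with b ≥ βV(b). The function t − βV(t) is negative at ρ and jumps only downward. So b = βv, where v = V(b) ∈ (1−κ, 1].

Every activity begun before time ρ ends by time ρ/β < b, and no activity begins in [ρ,b). The server is therefore idle at b, and it sweeps.

*The remaining work is small.* Let B = X ∩ P([b,1]), which contains o. The trajectory P visits every point of X∖B before time b, so mst(X|B) ≤ b.

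A request not located on P([b,1]) was released before time b. Hence every request left unserved by the sweep, including every future request, lies on P([b,1]) or in X_i. We can visit them all by going to P(b), following P, and traversing the forest defining mst(X_i|B) twice. Their tour length W therefore satisfies

$$W\le \kappa+1-b+2\,\mathrm{mst}(X_i|B).$$

The set B does not depend on i. By Lemmas 7 and 8(2), E[W] ≤ 1 + κ − 0.003v. Lemma 4(b) with a = v now gives

$$\mathbb E[\mathrm{ALG}]\le 2+2\kappa-0.003(1-\kappa)<1.998.\qquad\square$$

## 4. The algorithms A₀, A₁ and A₂

Choose ξ uniformly from [0,1). The *checkpoints* are the times γ^{i+ξ} for i ∈ ℤ. Their distribution is invariant under scaling. The interval [0.49, 1] contains at most one checkpoint, and for measurable S ⊆ [0.49, 1],

$$\frac{|S|}{\Lambda}\le\Pr[S\text{ contains a checkpoint}]=\int_S\frac{ds}{s\Lambda}\le\frac{|S|}{0.49\,\Lambda}.\tag{2}$$

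For a checkpoint s we always write **r = ρs**. Each A_j performs standard rounds, with the three additions below. The algorithms differ only in their bets.

### 4.1 Aborting a standard round

Suppose a standard round begins at time c, and let s be the first checkpoint with s ≥ c. Abort the round at the first time t during it, if any, such that

$$V(t)>c+4(t-c)\quad\text{and}\quad 2t-c\le s.\tag{3}$$

The server then goes straight to o. It arrives at a time h ≤ 2t − c ≤ min{s, V(t)}, and no later than if it had finished the tour. An aborted round counts as an errand.

### 4.2 Clearing the prefix

For each checkpoint s, the set K(r) is known at time r. Put L = T(K(r)) and split K(r) into two sets.

- If L ≤ 4r, let K′ = ∅ and K″ = K(r).
- Otherwise, let K′ consist of the requests on the first L − 3r units of a shortest tour of K(r), and let K″ be the rest.

All these requests lie within r of o. Hence T(K″) ≤ 4r, and in the second case T(K′) ≤ L − 2r. The server performs up to two errands.

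> **First errand.** If 4r < L ≤ s, start a shortest tour of K′ at time 2r.
>
> **Second errand.** Start a shortest tour of K″ at the first time t ≥ max{r, L}, if any, at which the server is idle and t + 4r ≤ min{s, V(t)}.

The first errand ends by time L ≤ V(r), and the second by time V(t). Both end by time s.

### 4.3 Bets

A bet can be placed only at a checkpoint s at which the server is idle.

**The bet of A₀.** If s < V(s) ≤ s + 9r, follow a shortest tour of the released unserved requests. This bet is always *accepted*, and it is a round with cutoff s. Put λ₀ = 9ρ and p₀ = 1.

**The bets of A₁ and A₂.** These use the parameters

$$k_1=1,\quad\lambda_1=2/n,\qquad k_2=10^{10},\quad\lambda_2=2\varepsilon,\qquad p_j=k_j/n .$$

A bet is placed if s < V(s) ≤ s + r.

Let X consist of o and all locations released by time s, so that T(X) ≤ 2s. Place n equally spaced points z₁, …, z_n along a shortest tour of X, allowing repetitions. Split the indices into k_j consecutive blocks of equal size. Every point of X is within s/n of some z_i. Two points of the same block are within 2s/k_j of each other.

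For t ≥ s, let U_t be the set of requests released by time t that were not served by time s. Let f_t(x) be the length of a shortest walk from x through U_t to o, and define

$$F_t(x)=\max\{r,|x|\}+f_t(x).$$

The function F_t(x) is 2-Lipschitz in x and nondecreasing in t.

The *decision time* τ is the first t ≥ s with 2t − V(t) ≥ s. The left side starts below s and jumps only downward, so

$$V(\tau)=2\tau-s.\tag{4}$$

Call an index i *eligible* if F_τ(z_i) ≤ V(τ) + λ_j s.

> At time s, choose i uniformly from {1, …, n}, independently of all earlier choices. Move toward z = z_i at unit speed along a shortest path, and wait at z on arrival.
>
> - If τ has not occurred by time s + r/2, *reject* the bet at that time and return to o.
> - Otherwise, *accept* at time τ if i is the first eligible index of its block. If it is not, reject and return to o.
> - After accepting, keep moving toward z, or waiting there, until time s + r. If V(s+r) ≤ s + r, then follow a shortest walk through U_{s+r} to o, and set the cutoff to c = V(s+r). Otherwise follow a shortest walk through U_τ to o, and set c = τ.

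A rejected bet is an errand. It ends by time s + r < V(s + r/2) in the first case, and by time 2τ − s = V(τ) in the second. Accepted bets are never aborted.

**Lemma 9.** Given ξ and the history before it, a bet of A_j at checkpoint s is accepted with probability at most p_j. An accepted bet is a round whose cutoff c and end time e satisfy

$$s\le c\le \min\{1,s+r\},\qquad V(c)\le s+9r,\qquad e\le 2c+\lambda_j s .$$

*Proof.* For A₀, this follows from e ≤ s + V(s) and the condition for placing the bet.

For A₁ and A₂, neither τ nor the set of eligible indices depends on i. At most one index in each block is accepted, which gives the probability bound.

At time s + r, the server is at distance max{r,|z|} − r from z. So if it then visits U_t, it finishes by time s + F_t(z). By eligibility and (4),

$$s+F_\tau(z)\le 2\tau+\lambda_j s.\tag{5}$$

If V(s+r) > s + r, then c = τ ≤ V(τ) ≤ min{1, s+r}, and (5) bounds e.

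Otherwise τ ≤ V(τ) ≤ c = V(s+r) ≤ s + r. All requests released by time c are then served, and V(c) ≤ s + r. Apply Lemma 3 to the subinstance released by time s + r, whose optimum is c. It shows that the requests released in (τ, s+r] have a tour of length at most 2(c−τ). Adding this to (5) gives e ≤ 2c + λ_j s. ∎

### 4.4 The rules are consistent

Standard rounds start only when V(t) ≤ t, whereas clearing errands and bets start only when V(t) > t.

By Lemma 9, the clearing errands and the bet of the previous checkpoint s/γ are over by time 3s/γ < r. Standard rounds begun before time r are over before time 2r. If L > 4r, then V(r) > 4r, so no standard round begins in [r, 2r]. Thus the server is idle whenever the first errand is due.

On a fixed instance, all sufficiently small checkpoints trigger no bet, and their sets K(r) contain only requests at o. So the accumulation of checkpoints at time 0 causes no movement.

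## 5. Proof of Proposition 6

### 5.1 The expected loss

Suppose ALG > 2. By Lemmas 4(a) and 9, the critical round is an accepted bet at some checkpoint s < 1. Moreover, ALG ≤ 2 + λ_j, and the cutoff c satisfies Φ(c) < λ_j ≤ 9ρ. Since 1 < e ≤ (2 + 11ρ)s, we have s ≥ 0.49.

Let t* be the first time with V(t*) > 1 − 9ρ. It depends only on the instance. Because Φ(c) < 9ρ, some t ≥ c satisfies both V(t) > 1 − 9ρ and t − c < 4.5ρ. Therefore c > t* − 4.5ρ.

- If c < t*, then s ∈ (t* − 6ρ, t*), because s ≤ c ≤ s + ρ.
- If c ≥ t*, then 1 − 9ρ < V(c) ≤ s + 9ρ, so s ∈ (1 − 18ρ, 1).

Thus s lies in a fixed subset of [0.49, 1] of measure at most 24ρ. By (2) and Lemma 9,

$$\mathbb E(\mathrm{ALG}-2)^+\le 50\rho\,\lambda_jp_j/\Lambda .$$

For j = 0, 1, 2, the numerator equals 4.5·10⁻¹², 10⁻⁵⁹ and 10⁻⁴⁵ respectively. Each is at most g_j/10.

### 5.2 The state at a checkpoint shortly before time 1

The next three lemmas hold for every outcome of the earlier random choices.

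**Lemma 10.** If s ∈ [0.99, 1] is a checkpoint, then one of the following holds.

- (i) The server is idle at s, and V(s) > s.
- (ii) No bet is placed at s, and ALG ≤ 1.8.
- (iii) No bet is placed at s, and there is a time c with V(c) ≤ c ≤ s, ALG ≤ 2 − Φ(c) and Φ(c) ≥ (s−c)/2.

*Proof.* Suppose (i) fails. Then no bet is placed at s. None is placed later either, since the next checkpoint exceeds 1.

All errands and bets begun before s are over by time s. So there are two possibilities.

First, the server may be idle at s with no released request unserved. Lemmas 3 and 4(b) then give ALG ≤ 2 − s + 2(1−s) ≤ 1.8.

Otherwise it is in a standard round with c ≤ s < e that is never aborted. Here c ≥ e/2 > s/2, so s is the checkpoint used in (3). Consider any t ∈ [c,1]. If 2t − c > s, then 2(t−c) > s − c. If not, then t ≤ s < e, and (3) gives V(t) ≤ c + 4(t−c). In that case

$$1-V(t)+2(t-c)\ge 1-V(t)+\tfrac12(V(t)-c)\ge\tfrac12(1-c).$$

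Hence Φ(c) ≥ (s−c)/2.

If e > 1, Lemma 4(a) gives (iii). If e ≤ 1, Lemmas 3 and 4(b) give

$$\mathrm{ALG}\le 4-e-2c-\tfrac12(s-c)\le 4-\tfrac94s<1.8.\qquad\square$$

**Lemma 11.** Suppose the instance is in class 1 or 2, and the server is idle at a checkpoint s ∈ [1−ρ, 1]. Then every request in K(r) has been served by time s.

*Proof.* The instance is not in class 0, so some t₁ ∈ [1−κ, 1−κ/4] has V(t₁) > t₁ + 8ρ. It is not in class H, so L ≤ T(K(ρ)) ≤ 1 − κ ≤ t₁ < s. Hence K′ is served by time t₁.

If the second errand has begun by time t₁, we are done. Otherwise there are three cases.

*The server is idle at t₁.* Then the second errand begins at t₁.

*It is in a standard round that is not aborted.* The cutoff of this round is at least t₁/2 > r. The round ends by time s, because the server is idle then. So K(r) is served.

*It is in an aborted round, possibly already on the way home.* Let c be the start time, t the abort time and h the return time, so that c ≤ t₁ ≤ h ≤ 2t − c. By (3),

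$$V(h)\ge V(t)>c+4(t-c)\ge 2h-c\ge 2h-t_1 .$$

Also V(h) ≥ V(t₁) > t₁ + 8ρ. Averaging the two bounds gives V(h) > h + 4ρ.

Since V(h) ≤ 1, the display also gives h < (1+t₁)/2 ≤ 1 − κ/8, and so h + 4r ≤ s. The second errand therefore begins at h. ∎

**Lemma 12.** Under the hypotheses of Lemma 11, suppose A₁ or A₂ places a bet at s. Then for every t ≥ s, some index i satisfies F_t(z_i) ≤ V(t) + 2s/n.

*Proof.* By the Lipschitz property, it suffices to find x ∈ X with F_t(x) ≤ V(t). Take an optimal schedule for the requests released by time t.

Suppose it serves some request of U_t by time s. Let the first such request be served at location x at time a. Then x ∈ X and a ≥ |x|. Also a > r, because U_t is disjoint from K(r) by Lemma 11. The rest of the schedule shows that f_t(x) ≤ V(t) − a. Hence F_t(x) ≤ V(t).

Otherwise the schedule serves all of U_t after time s. Then f_t(o) ≤ 2(V(t) − s) ≤ 2ρ, so F_t(o) ≤ 3ρ < V(t). ∎

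### 5.3 The expected gain

For each class we specify an interval and bound the gain when it contains a checkpoint s. Case (ii) of Lemma 10 always gives more gain than we claim, so we consider only cases (i) and (iii).

**Class 0, algorithm A₀.** Let s ∈ [1−κ, 1−κ/2].

For every c ≤ s we have Φ(c) ≥ κ/4 − 8ρ. Indeed, V(t) ≤ 1 − κ/4 + 8ρ for t ≤ 1 − κ/4, and 2(t−c) ≥ κ/2 for larger t. So case (iii) gives ALG ≤ 2 − κ/5.

In case (i), V(s) ≤ s + 8ρ ≤ s + 9r, so the bet is placed. If it is critical, Lemmas 4(a) and 9 give

$$\mathrm{ALG}\le 2+9\rho-(\kappa/4-8\rho)\le 2-\kappa/5 .$$

If it ends by time 1, Lemma 4(b) gives ALG ≤ 2 − s + 2(1−s) < 1.8.

By (2), E(2 − ALG)⁺ ≥ (κ/2)(κ/5)/Λ = g₀/Λ.

**An observation for classes 1 and 2.** Suppose s ∈ [1−4δ, 1] and case (i) holds. Since r = ρs ≥ 4δ, we have s + r ≥ 1. So the bet is placed, and by (4),

$$\tau\le(1+s)/2\le s+r/2 .$$

Also V(s+r) = 1 ≤ s + r. An accepted bet therefore serves all remaining requests, and

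$$\mathrm{ALG}\le s+F_1(z),\tag{6}$$

where F₁ denotes F_t at t = 1.

**Class 1, algorithm A₁.** Let s ∈ [1−4δ, 1−3δ].

For every c ≤ 1 − 3δ/2 we have Φ(c) ≥ ε. Indeed, V(t) < 1 − ε for t ≤ 1 − δ, and 2(t−c) ≥ δ for larger t. So case (iii) gives ALG ≤ 2 − ε.

In case (i), τ ≤ 1 − 3δ/2. Lemma 12 with t = τ shows that an eligible index exists. The bet is therefore accepted with probability 1/n. When it is, (6), (5) and Lemma 3 give

$$\mathrm{ALG}\le s+F_\tau(z)+R(\tau)\le 2+\lambda_1-\Phi(\tau)\le 2-\varepsilon/2 .$$

By (2), E(2 − ALG)⁺ ≥ δε/(2nΛ) = g₁/Λ.

**Class 2, algorithm A₂.** Let s ∈ [1−δ/2, 1−δ/4].

In case (iii), V(c) ≤ c ≤ s < 1 − ε. Since V(1−δ) ≥ 1 − ε, this forces c < 1 − δ. Hence ALG ≤ 2 − (s−c)/2 ≤ 2 − δ/4.

In case (i), Lemma 12 with t = 1 gives an index i* with F₁(z_{i*}) ≤ 1 + 2/n. This index is eligible, because V(τ) ≥ 1 − ε and

$$F_\tau(z_{i^*})\le 1+2/n\le V(\tau)+\varepsilon+2/n\le V(\tau)+\lambda_2s .$$

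With probability 1/n, the server chooses the first eligible index in the block of i*. It then accepts, and its target z lies within 2/k₂ of z_{i*}. By (6) and the Lipschitz property,

$$\mathrm{ALG}\le s+1+2/n+4/k_2\le 2-\delta/8 .$$

By (2), E(2 − ALG)⁺ ≥ δ²/(32nΛ) ≥ g₂/Λ.

This proves Proposition 6 and completes the proof of Theorem 1. ∎

## 6. Polynomial time: proof of Theorem 2

We combine waiting for a calibrated fraction of the tour length, as in [1,5], with a variant of the return rule of [2].

> While idle with unserved requests, maintain an α-approximate tour of them, recomputing it after each release. Start the tour at the first time c with c ≥ ℓ/α, where ℓ is its length.
>
> If a request q with t_q − |q| < c is released during the tour, abort the tour and go straight to o.

Every abort is caused by a new request, and every completed tour serves a request. So the algorithm makes only linearly many calls to the approximation algorithm.

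Normalize OPT = 1. After an abort caused by q, the server reaches o by time 2t_q − c < t_q + |q| ≤ 1. Every computed tour has ℓ ≤ α, so from time 1 on the server never waits while a request is unserved.

Thus either ALG ≤ 1, or some tour starts at a time c ≤ 1, is not aborted, and ends after time 1. By the waiting rule, its length is at most αc.

Every request q released after c is released during this tour, and so satisfies t_q − |q| ≥ c. The first inequality in (1) gives R(c) ≤ 1 − c. At most one more tour is needed. It starts immediately and has length at most α(1−c). Therefore

$$\mathrm{ALG}\le c+\alpha c+\alpha(1-c)=\alpha+c\le 1+\alpha.\qquad\square$$
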